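\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\sc Lower semicontinuity without iteration for doubly nonlinear
nonlocal parabolic $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Banerjee, Garain and Kinnunen: a weak
supersolution of a doubly nonlinear parabolic fractional $p$-Laplace equation
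agrees with its lower semicontinuous regularization at every Lebesgue point.
We slide a fixed cone vertically and consider the volume of the region below the
cone and above the graph of the supersolution. This volume satisfies an ordinary
differential inequality, and one integration gives the theorem. No iteration,
Sobolev embedding or cutoff function in space is needed. The argument covers
all $p>1$, $q>0$ and $0<s<1$, measurable kernels and supersolutions of either
sign. It also recovers the regularization from earlier times.

\medskip
\noindent Key words: Doubly nonlinear equation, fractional $p$-Laplacian,
weak supersolution, lower semicontinuity, mean value inequality.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35K59, 35B45, 35B65, 35R11.
\end{abstract}

\section{Introduction}

The subject of this note is the lower semicontinuity of weak supersolutions
$u:\R^n\times(0,T)\to\R$ of
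\begin{equation}\label{eq}
\partial_t(|u|^{q-1}u)+\mathcal{L}u=0\ \text{ in }\Omega\times(0,T),
\qquad 1<p<\infty,\quad q>0.
\end{equation}
Here $\Omega$ is a bounded domain in $\R^n$ and
\[
\mathcal{L}u(x,t)=\mathrm{P.V.}\int_{\R^n}
|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy.
\]
All that is required of $K$ is measurability, symmetry in $x$ and $y$, and the
almost everywhere bounds
\begin{equation}\label{kernel}
\Lambda^{-1}\le |x-y|^{n+ps}K(x,y,t)\le\Lambda
\end{equation}
with $\Lambda\ge1$ and $0<s<1$. The model operator is the fractional $p$-Laplacian.

Banerjee, Garain and Kinnunen \cite[Theorem 2.12]{BGK} proved that a weak
supersolution $u$ of \eqref{eq} equals its lower semicontinuous regularization
$u_*$ at every Lebesgue point. Our aim is an elementary proof of this result
under the same hypotheses, see Theorem \ref{thm1}. At almost no extra cost we
recover $u_*$ from earlier times, see Theorem \ref{thm2}. The nonlocal elliptic
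counterpart of Theorem \ref{thm1} is due to Korvenp\"a\"a, Kuusi and Palatucci
\cite{KKP}. For local parabolic equations, Kuusi \cite{Kuusi} deduced lower
semicontinuity from a supremum estimate for subsolutions, and Liao \cite{Liao}
showed that a De Giorgi type lemma suffices.

The proof in \cite{BGK} follows Liao's scheme. It combines a Caccioppoli
inequality with cutoff functions and a tail term, the fractional Sobolev
embedding, an iteration over levels and shrinking cylinders, and the criterion
\cite[Theorem 2.1]{Liao}. The same scheme has since been applied to mixed local
and nonlocal equations by Garain and Kinnunen \cite{GK} and by Shang and Zhang
\cite{SZ}. The recent De Giorgi type lemmas for \eqref{eq} of Savchenko,
Skrypnik and Yevgenieva \cite{SSY} also rest on embedding and iteration.

We work on a single cylinder with the functions $w_k=(k-\psi-u)_+$, where $\psi$
is a fixed truncated cone. Since $w_k$ has compact support, it can be used as a
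test function without a cutoff, and its energy turns out to be bounded by a
multiple of $|\{w_k>0\}|$, see Lemma \ref{energy}. This measure is the derivative
of $F(k)=\iint w_k\,dx\,dt$. Comparing $w_k$ with its averages over balls gives
$F^{1-1/N}\le CF'$ for an explicit $N>1$. Integration in $k$ then yields the mean
value inequality
\begin{equation}\label{mvi}
\bigl(k-u_*(x_0,t_0)\bigr)_+^N
\le C\fint_{t_0-r^{ps}}^{t_0}\fint_{B_r(x_0)}(k-u)_+\,dx\,dt,
\end{equation}
see Lemma \ref{mean}. Theorem \ref{thm1} follows by taking $k=u(x_0,t_0)$ and
letting $r\to0$.

Each of these devices has a history. Caffarelli, Chan and Vasseur \cite{CCV}
truncate by a barrier, in place of multiplying by a cutoff, within a De Giorgi
iteration for nonlocal parabolic equations. A differential inequality in the
level is a classical route to global elliptic bounds, see Hartman and
Stampacchia \cite{HS} and Ladyzhenskaya and Ural'tseva \cite[Chapter 2]{LU}.
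Tilli \cite{Tilli} replaced iteration by a differential inequality in the
interior theory of local elliptic equations. We treat the time derivative by the
convexity argument of Alt and Luckhaus \cite{AL}, and comparison with ball
averages is a standard way of proving Nash type inequalities \cite{SC}. That a
quantitative estimate of the type \eqref{mvi} gives lower semicontinuity is the
idea of \cite{Kuusi} and \cite[Remark 2.1]{Liao}. Our contribution is to combine
these devices so that the interior problem for \eqref{eq} reduces to one
differential inequality. No result from these works is used in the proofs.

Section 2 contains the definitions and the statements. The energy estimate is
proved in Section 3, and the mean value inequality and the theorems in Section 4.

\section{Preliminaries and main results}

For an open set $D\subset\R^n$, the space $W^{s,p}(D)$ consists of those
$v\in L^p(D)$ for which
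\[
[v]_D^p=\int_D\int_D\frac{|v(x)-v(y)|^p}{|x-y|^{n+ps}}\,dx\,dy<\infty.
\]
We write $a_+=\max\{a,0\}$, $B_r=B_r(0)$ and $\Omega_T=\Omega\times(0,T)$.
The symbol $\chi_E$ stands for the indicator of $E$, and $\fint$ for a mean value.
We use the increasing functions
\[
b(a)=|a|^{q-1}a,\qquad J(a)=|a|^{p-2}a,\qquad b(0)=J(0)=0,
\]
and the form
\[
\mathcal{E}_t(u,\phi)=\int_{\R^n}\int_{\R^n}
J\bigl(u(x,t)-u(y,t)\bigr)\bigl(\phi(x,t)-\phi(y,t)\bigr)K(x,y,t)\,dx\,dy.
\]

\begin{Definition}\label{def}
We call $u\in L^\infty(\R^n\times(0,T))\cap L^p_{\loc}(0,T;W^{s,p}_{\loc}(\Omega))$
a weak supersolution of \eqref{eq} if
\begin{equation}\label{weak}
\iint b(u)\,\partial_t\phi\,dx\,dt\le\int\mathcal{E}_t(u,\phi)\,dt
\end{equation}
whenever $\phi\in L^p(0,T;W^{s,p}(\R^n))$ is nonnegative, has compact support in
$\Omega_T$, and $\phi$ and $\partial_t\phi$ are bounded. We call $u$ a weak
subsolution if $-u$ is a weak supersolution.
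\end{Definition}

\begin{Remark}
Boundedness in $\R^n\times(0,T)$ is also required in \cite[Definition 2.5]{BGK}.
Our test functions are admissible there and produce no boundary terms. Hence
every weak supersolution in the sense of \cite{BGK} satisfies Definition \ref{def}.
\end{Remark}

Throughout, $M>0$ is a number with $|u|\le M$ almost everywhere, and
\[
\gamma=\max\{2,q+1\},\qquad N=1+\gamma+\frac ns.
\]
The letters $c$ and $C$ denote positive constants that depend only on
$n,p,q,s,\Lambda$ and $M$.

For $z_0=(x_0,t_0)\in\Omega_T$ and $r,\theta>0$, let
\begin{align*}
\mathcal{Q}_r(z_0)&=B_r(x_0)\times(t_0-r^{ps},t_0+r^{ps}),\\
\mathcal{Q}'_r(z_0,\theta)&=B_r(x_0)\times(t_0-2\theta r^{ps},t_0-\theta r^{ps}).
\end{align*}
The regularizations of $u$ are
\[
u_*(z_0)=\lim_{r\to0}\essinf_{\mathcal{Q}_r(z_0)}u
\qquad\text{and}\qquad u^*=-(-u)_*.
\]
If $u\ge\lambda$ almost everywhere in an open set, then $u_*\ge\lambda$ everywhere
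in that set, so $u_*$ is lower semicontinuous. As in \cite{BGK}, we call $z_0$ a
Lebesgue point of $u$ if $u(z_0)$ is finite and
\[
\lim_{r\to0}\fint_{\mathcal{Q}_r(z_0)}|u-u(z_0)|\,dx\,dt=0.
\]
Multiplying the height of the cylinders by a fixed factor does not change this
notion. By Lebesgue's differentiation theorem, almost every point of $\Omega_T$
is a Lebesgue point.

We can now state the theorem of \cite{BGK}.

\begin{Theorem}\label{thm1}
Let $u$ be a weak supersolution of \eqref{eq}, where $1<p<\infty$, $q>0$ and
$0<s<1$. If $z_0\in\Omega_T$ is a Lebesgue point of $u$, then $u_*(z_0)=u(z_0)$.
Thus $u$ coincides almost everywhere in $\Omega_T$ with the lower semicontinuous
function $u_*$.
\end{Theorem}

A change of sign gives the version for subsolutions.

\begin{Corollary}
A weak subsolution $u$ of \eqref{eq} coincides with the upper semicontinuous
function $u^*$ at each of its Lebesgue points in $\Omega_T$.
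\end{Corollary}

The next theorem identifies $u_*$ at all points, using only earlier times.

\begin{Theorem}\label{thm2}
Let $u$ be a weak supersolution of \eqref{eq}, let $z_0=(x_0,t_0)\in\Omega_T$, and
put $m_r(\theta)=\essinf_{\mathcal{Q}'_r(z_0,\theta)}u$. For $0<\theta\le1$,
\begin{equation}\label{wait}
u_*(z_0)\le\liminf_{r\to0}m_r(\theta)\le\limsup_{r\to0}m_r(\theta)
\le u_*(z_0)+C\theta^{1/N}.
\end{equation}
Consequently
\begin{equation}\label{past}
u_*(z_0)=\lim_{\theta\to0}\limsup_{r\to0}m_r(\theta)
=\essliminf_{(x,t)\to z_0,\ t<t_0}u(x,t).
\end{equation}
\end{Theorem}

The identification of $u_*(z_0)$ with the last member of \eqref{past} appears in
\cite[Theorem 2.14]{BGK}. In the arXiv version, that theorem also asserts that
$m_r(\theta)\to u_*(z_0)$ for some fixed $\theta>0$. This can fail, see Remark
\ref{example}, which is why we let $\theta\to0$. An infimum over $\theta$ likewise
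appears in the local results of \cite{Liao}.

\section{The energy estimate}

For $a,\ell\in\R$, let
\[
G(a,\ell)=\int_{-\infty}^{\ell}\bigl(b(\sigma)-b(a)\bigr)_+\,d\sigma.
\]
Up to an integration by parts, this is the usual auxiliary function for doubly
nonlinear equations. It is nonnegative and vanishes when $\ell\le a$.

\begin{Lemma}\label{alg}
For $a,a',\ell,\ell'\in[-3M,3M]$ we have $G(a,\ell)\ge c(\ell-a)_+^\gamma$ and
\begin{equation}\label{convex}
\bigl(b(a')-b(a)\bigr)(\ell-a)_+
\ge G(a,\ell)-G(a',\ell')-C|\ell-\ell'|\chi_{\{a<\ell\}}.
\end{equation}
\end{Lemma}

\begin{proof}
Both claims are clear if $\ell\le a$, so let $a<\ell$. For $a<\sigma<\ell$, the
difference $b(\sigma)-b(a)$ is at least $2^{1-q}(\sigma-a)^q$ if $q\ge1$, and at
least $q(3M)^{q-1}(\sigma-a)$ if $q<1$. Integration gives the first claim. Next,
\[
G(a',\ell)\ge\int_a^\ell\bigl(b(\sigma)-b(a')\bigr)\,d\sigma
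=G(a,\ell)-\bigl(b(a')-b(a)\bigr)(\ell-a).
\]
Since $G(a',\ell)\le G(a',\ell')+2(3M)^q|\ell-\ell'|$, this proves \eqref{convex}.
\end{proof}

We state the energy estimate at unit scale, with the time interval translated so
that it contains the origin. Let
\[
\psi(x,t)=2M\min\{1,|x|+|t|\}
\qquad\text{and}\qquad w_k=(k-\psi-u)_+,\quad |k|\le M.
\]
Since $k-u\le2M$,
\begin{equation}\label{support}
w_k=0\quad\text{almost everywhere in }\{|x|+|t|\ge1\}.
\end{equation}
Only the case $\theta=1$ of the next two lemmas is needed for Theorem \ref{thm1}.

\begin{Lemma}\label{energy}
Let $u$ be a weak supersolution in an open cylinder containing
$\overline{B_2}\times[-2,1]$. Let $|k|\le M$ and $I=(-\theta,\tau)$, where
$\theta,\tau\in(0,1]$. Assume that $w_k=0$ almost everywhere for
$-2\theta<t<-\theta$, which by \eqref{support} is automatic if $\theta=1$. Then
\[
\esssup_{t\in I}\int_{\R^n}w_k(x,t)^\gamma\,dx+\int_I[w_k(\cdot,t)]_{\R^n}^p\,dt
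\le C|E_k|,
\]
where $E_k=\{(x,t)\in B_1\times I:w_k(x,t)>0\}$.
\end{Lemma}

\begin{proof}
Write $w=w_k$, $E=E_k$ and $g=k-\psi$, so that $w=(g-u)_+$ and $|g|\le3M$. As $g$
is Lipschitz, $w\in L^p(I;W^{s,p}(B_2))$. As $w$ vanishes outside $B_1$, it follows
that $w\in L^p(I;W^{s,p}(\R^n))$. The bounded function
\[
e(t)=\int_{B_1}G\bigl(u(x,t),g(x,t)\bigr)\,dx
\]
vanishes almost everywhere in $(-2\theta,-\theta)$. Fix a Lebesgue point $t_1\in I$
of $e$. Let $\bar w=w$ for $-\theta<t<t_1$ and $\bar w=0$ at all other times.
For $0<h<\theta$, the function
\[
\phi_h(x,t)=\frac1h\int_t^{t+h}\bar w(x,\sigma)\,d\sigma
\]
is supported in $\overline{B_1}\times[-2,1]$ and is admissible in \eqref{weak}.

\medskip\noindent\textbf{Estimate of the time term:}
We shift the difference quotient $\partial_t\phi_h$ onto $b(u)$. Then we apply
\eqref{convex}, with $(a,\ell)$ and $(a',\ell')$ equal to the values of $(u,g)$ at
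$(x,t)$ and $(x,t-h)$, respectively. Since $|\ell-\ell'|\le2Mh$, this gives
\begin{equation}\label{time}
\begin{split}
\iint b(u)\,\partial_t\phi_h\,dx\,dt
&=\int_{-\theta}^{t_1}\int_{B_1}\frac{b(u(x,t-h))-b(u(x,t))}{h}\,w(x,t)\,dx\,dt\\
&\ge\int_{-\theta}^{t_1}\frac{e(t)-e(t-h)}{h}\,dt-C|E|
=\fint_{t_1-h}^{t_1}e(t)\,dt-C|E|.
\end{split}
\end{equation}
As $h\to0$, we have $\phi_h\to\bar w$ in $L^p(-2,1;W^{s,p}(\R^n))$. For $\phi$
vanishing outside $B_1$, H\"older's inequality on $B_2\times B_2$ and the bound
$|u|\le M$ on its complement give
\[
|\mathcal{E}_t(u,\phi)|\le\Lambda[u(\cdot,t)]_{B_2}^{p-1}[\phi(\cdot,t)]_{B_2}
+C\|\phi(\cdot,t)\|_{L^1(B_1)}.
\]
We may therefore pass to the limit in \eqref{weak} and \eqref{time} to obtain
\begin{equation}\label{tested}
e(t_1)-\int_{-\theta}^{t_1}\mathcal{E}_t(u,w)\,dt\le C|E|.
\end{equation}

\medskip\noindent\textbf{Estimate of the nonlocal term:}
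Fix $t\in I$ and omit it from the notation. With $d=|w(x)-w(y)|$ and
$\delta=|g(x)-g(y)|$, we claim that for almost all $x,y\in\R^n$,
\begin{equation}\label{pointwise}
J\bigl(u(y)-u(x)\bigr)\bigl(w(x)-w(y)\bigr)
\ge2^{1-p}d^p-4\delta^p\bigl(\chi_E(x)+\chi_E(y)\bigr).
\end{equation}
This is clear if $d=0$, so by symmetry we may assume $w(x)>w(y)$. Then
$\chi_E(x)=1$, $u(x)=g(x)-w(x)$ and $u(y)\ge g(y)-w(y)$. Hence
$u(y)-u(x)\ge d-\delta$, and the left side of \eqref{pointwise} is at least
$J(d-\delta)d$. If $d\ge2\delta$, this is at least $2^{1-p}d^p$. If $d<2\delta$, it is
at least $-2\delta^p\ge2^{1-p}d^p-4\delta^p$. The claim follows.

Since $\delta\le2M\min\{1,|x-y|\}$ and $0<s<1$, we have
$\int_{\R^n}\delta^pK\,dy\le C$. Integrating \eqref{pointwise} against $K$ and using
\eqref{kernel} and \eqref{tested}, we arrive at
\[
e(t_1)+c\int_{-\theta}^{t_1}[w(\cdot,t)]_{\R^n}^p\,dt\le C|E|.
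\]
This holds for almost every $t_1\in I$, and $e(t_1)\ge c\int w(x,t_1)^\gamma\,dx$
by Lemma \ref{alg}. The proof is complete.
\end{proof}

\section{Proof of the main results}

Both theorems come from the following lemma. Its case $\theta=1$ is \eqref{mvi}.

\begin{Lemma}\label{mean}
Let $u$ be a weak supersolution of \eqref{eq}, and let $z_0=(x_0,t_0)$ and $r>0$
satisfy $B_{2r}(x_0)\times(t_0-2r^{ps},t_0+r^{ps})\Subset\Omega_T$. Let $|k|\le M$
and $0<\theta\le1$. If $\theta<1$, assume also that $u\ge k$ almost everywhere in
$\mathcal{Q}'_r(z_0,\theta)$. Then
\[
\bigl(k-u_*(z_0)\bigr)_+^N
\le\frac{C}{r^{n+ps}}\int_{t_0-\theta r^{ps}}^{t_0}\int_{B_r(x_0)}(k-u)_+\,dx\,dt.
\]
\end{Lemma}

\begin{proof}
The function $u(x_0+rx,t_0+r^{ps}t)$ is a weak supersolution for the kernel
\[
r^{n+ps}K(x_0+rx,x_0+ry,t_0+r^{ps}t),
\]
with the same $\Lambda$ and $M$. So we may take $z_0=0$ and $r=1$. We may also
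assume that $k>u_*(0)$. Fix $\tau\in(0,1]$, let $I=(-\theta,\tau)$, and for
$-M\le\ell\le k$ put
\[
F(\ell)=\int_I\int_{B_1}w_\ell\,dx\,dt=\int_{-M}^{\ell}|E_\sigma|\,d\sigma.
\]
The second equality is Fubini's theorem, and it shows that $F'(\ell)=|E_\ell|$ for
almost every $\ell$.

Let $u_*(0)<\ell\le k$. The set $B_1\times I$ is a neighborhood of the origin, and
$\psi$ is continuous with $\psi(0)=0$. Hence
$\essinf_{B_1\times I}(u+\psi)\le u_*(0)<\ell$, so $F(\ell)$ and $|E_\ell|$ are
positive. By \eqref{support} and the inequality $w_\ell\le(k-u)_+$, Lemma
\ref{energy} applies to $w=w_\ell$. For $\rho>0$ and almost every $(x,t)\in E_\ell$,
Jensen's inequality and the bound for $\int w^\gamma\,dx$ give
\begin{align*}
w(x,t)&\le\fint_{B_\rho(x)}|w(x,t)-w(y,t)|\,dy+\fint_{B_\rho(x)}w(y,t)\,dy\\
&\le C\rho^s\Bigl(\int_{\R^n}\frac{|w(x,t)-w(y,t)|^p}{|x-y|^{n+ps}}\,dy\Bigr)^{1/p}
+C\bigl(\rho^{-n}|E_\ell|\bigr)^{1/\gamma}.
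\end{align*}
We integrate over $E_\ell$. By H\"older's inequality and the bound for
$\int_I[w]^p_{\R^n}\,dt$,
\[
F(\ell)\le C|E_\ell|\Bigl(\rho^s+\bigl(\rho^{-n}|E_\ell|\bigr)^{1/\gamma}\Bigr).
\]
The choice $\rho=|E_\ell|^{1/(n+s\gamma)}$ makes both terms in the bracket equal to
$|E_\ell|^{1/(N-1)}$. Thus $F(\ell)^{1-1/N}\le C|E_\ell|$, that is,
\[
\bigl(F^{1/N}\bigr)'\ge c\quad\text{almost everywhere in }(u_*(0),k).
\]
Since $F^{1/N}$ is nonnegative and nondecreasing, integration gives
\[
\bigl(k-u_*(0)\bigr)^N\le CF(k)\le C\int_{-\theta}^{\tau}\int_{B_1}(k-u)_+\,dx\,dt.
\]
The constant does not depend on $\tau$, and we let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The number $k=u(z_0)$ is the limit of the averages of $u$ over $\mathcal{Q}_r(z_0)$.
Hence $|k|\le M$ and $u_*(z_0)\le k$. Lemma \ref{mean} with $\theta=1$ gives, for all
small $r$,
\[
0\le\bigl(u(z_0)-u_*(z_0)\bigr)^N\le C\fint_{\mathcal{Q}_r(z_0)}|u-u(z_0)|\,dx\,dt.
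\]
The right side tends to zero with $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The cylinders $\mathcal{Q}'_r(z_0,\theta)$ lie in $\{t<t_0\}$ and shrink to $z_0$, so
\[
u_*(z_0)\le\essliminf_{(x,t)\to z_0,\ t<t_0}u(x,t)\le\liminf_{r\to0}m_r(\theta).
\]
For small $r$, apply Lemma \ref{mean} with $k=m_r(\theta)$. Since $(k-u)_+\le2M$, it
gives $(m_r(\theta)-u_*(z_0))_+^N\le C\theta$. This proves \eqref{wait}, and
\eqref{past} follows on letting $\theta\to0$.
\end{proof}

We end with the example announced after Theorem \ref{thm2}. It plays no part in
the proofs above.

\begin{Remark}\label{example}
Let $n=p=2$, $s=\frac12$ and $q=3$. Let $K$ be the multiple of $|x-y|^{-3}$ for which
$\mathcal{E}_t(v,\phi)=\int\phi\,(-\Delta)^{1/2}v\,dx$. The function
$f(x)=(1+|x|^2)^{-1/2}$ and its cube have the Fourier transforms
$2\pi e^{-|\xi|}/|\xi|$ and $2\pi e^{-|\xi|}$. Hence $[f]_{\R^2}<\infty$ and
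$(-\Delta)^{1/2}f=f^3$. Let $z_0=(0,t_0)\in\Omega_T$ and $a=(t_0-t)/3$, and define
\[
u(x,t)=f(x/a)=\frac{a}{\sqrt{a^2+|x|^2}}\quad\text{for }t<t_0,
\qquad u(x,t)=0\quad\text{for }t\ge t_0.
\]
Then $0\le u\le1$. For $t<t_0$ we have $[u(\cdot,t)]_{\R^2}^2=a[f]_{\R^2}^2$ and
\[
0\le-\partial_t(u^3)=u^2\,\partial_au\le\frac{u^3}{a}=(-\Delta)^{1/2}u.
\]
For $x\ne0$ the function $u(x,\cdot)$ is Lipschitz, also across $t_0$. Integration by
parts in time therefore gives \eqref{weak}, and also the version with boundary
terms in \cite{BGK}. Thus $u$ is a weak supersolution. However, for all $\theta>0$
and all small $r$,
\[
m_r(\theta)=\frac{\theta}{\sqrt{\theta^2+9}}>0=u_*(z_0).
\]
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S. Luckhaus,
Quasilinear elliptic-parabolic differential equations,
\emph{Math. Z.} 183 (1983), 311--341.

\bibitem{BGK} A. Banerjee, P. Garain and J. Kinnunen,
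Lower semicontinuity and pointwise behavior of supersolutions for some doubly
nonlinear nonlocal parabolic $p$-Laplace equations,
arXiv:2101.10042 (2021). Statements are quoted from this version.

\bibitem{CCV} L. Caffarelli, C.~H. Chan and A. Vasseur,
Regularity theory for parabolic nonlinear integral operators,
\emph{J. Amer. Math. Soc.} 24 (2011), 849--869.

\bibitem{GK} P. Garain and J. Kinnunen,
On the regularity theory for mixed local and nonlocal quasilinear parabolic
equations, arXiv:2108.02986 (2021).

\bibitem{HS} P. Hartman and G. Stampacchia,
On some non-linear elliptic differential-functional equations,
\emph{Acta Math.} 115 (1966), 271--310.

\bibitem{KKP} J. Korvenp\"a\"a, T. Kuusi and G. Palatucci,
Fractional superharmonic functions and the Perron method for nonlinear
integro-differential equations, \emph{Math. Ann.} 369 (2017), 1443--1489.

\bibitem{Kuusi} T. Kuusi,
Lower semicontinuity of weak supersolutions to nonlinear parabolic equations,
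\emph{Differential Integral Equations} 22 (2009), 1211--1222.

\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva,
\emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Liao} N. Liao,
Regularity of weak supersolutions to elliptic and parabolic equations: lower
semicontinuity and pointwise behavior,
\emph{J. Math. Pures Appl.} 147 (2021), 179--204; arXiv:2011.03944.

\bibitem{SC} L. Saloff-Coste,
\emph{Aspects of Sobolev-Type Inequalities}, Cambridge University Press, 2002.

\bibitem{SSY} M. Savchenko, I. Skrypnik and Y. Yevgenieva,
Harnack-type inequalities for nonlocal doubly nonlinear parabolic equations,
arXiv:2610.23261 (2026).

\bibitem{SZ} B. Shang and C. Zhang,
Regularity of weak solutions for mixed local and nonlocal double phase parabolic
equations, arXiv:2306.14160 (2023).

\bibitem{Tilli} P. Tilli,
Remarks on the H\"older continuity of solutions to elliptic equations in
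divergence form, \emph{Calc. Var. Partial Differential Equations} 25 (2006),
395--401.

\end{thebibliography}

\end{document}
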